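# Large deviations for fully coupled slow–fast stochastic reaction–diffusion systems in all three regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a joint large deviation principle for the slow component of a fully coupled stochastic reaction–diffusion system and the occupation measure of its fast component. It covers the two regimes, previously open, in which rare events drive the fast field out of equilibrium. In these regimes the fast equation need not be contractive and may have a reaction term of Allen–Cahn type. Its noise may be multiplicative space-time white noise in dimension one, or degenerate additive noise in any dimension. We identify the Hamiltonian of the slow motion as a Feynman–Kac growth rate.

## 1. Introduction

Let $\mathcal O\subset\mathbb R^d$ be a bounded smooth domain and let $H=L^2(\mathcal O)$, with norm $|\cdot|$. We study

$$
\begin{aligned}
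dX&=[A_1X+F(X,Y)]\,dt+\sqrt\varepsilon\,\Sigma_1(X,Y)\,dW_1,\\
dY&=\delta^{-1}[A_2Y+G(X,Y)]\,dt+\delta^{-1/2}\,\Sigma_2(X,Y)\,dW_2
\end{aligned}\tag{1}
$$

on $[0,T]$ as $\varepsilon,\delta\to0$. The $A_i$ are elliptic operators and the $W_i$ are independent cylindrical Wiener processes on $H$. The coefficients are

$$F(x,y)=f(\cdot,x(\cdot),y(\cdot)),\quad G(x,y)=g(\cdot,x(\cdot),y(\cdot)),\quad \Sigma_i(x,y)=\sigma_i(\cdot,x(\cdot),y(\cdot))\,Q_i .$$

Regimes 1, 2 and 3 correspond to $\delta/\varepsilon\to0$, $\delta/\varepsilon\to\gamma^2\in(0,\infty)$ and $\delta/\varepsilon\to\infty$. Regime 3 includes $\varepsilon=0$, which is Freidlin's problem of large deviations from averaging.

**Previous results.** The finite-dimensional theory is due to Freidlin [Fr], Liptser [Lip], Veretennikov [V], Dupuis and Spiliopoulos [DS], and Puhalskii [P], among others. The joint formulation with the occupation measure is Liptser's. In infinite dimensions the following is known.

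- Hu, Salins and Spiliopoulos [HSS] proved the large deviation principle (LDP) for (1) in Regime 1, with a contractive fast equation. Their lower bound requires either $d=1$ and nondegenerate $\sigma_1$, or $\sigma_1$ independent of $Y$. The extensions [HLL, HLY, XXYP] also concern Regime 1.
- Gasteratos, Salins and Spiliopoulos [GSS] treated *moderate* deviations in Regimes 1 and 2, for $d=1$ and a contractive fast equation with additive noise.
- For $\varepsilon=0$, $d=1$ and a contractive fast equation with additive trace-class noise, Wang, Roberts and Duan [WRD] state an LDP with a quadratic rate function, under a further covariance hypothesis. In general the rate function is not quadratic (Section 7).

The LDP in Regime 2 is stated as open in the introduction of [GSS]. Regimes 2 and 3 are posed in [HSS, §6.2] and again in [XXYP]. The obstacle is that the control changes the invariant measure of the fast field. The finite-dimensional proof in [DS] handles this through regularity theory for Hamilton–Jacobi–Bellman equations, which is unavailable here.

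**New results.** Theorem 1 proves the LDP in Regimes 2 and 3. For the model of the main theorem of [GSS] it gives the LDP in all three regimes. In Regimes 2 and 3 it also removes contractivity and allows superlinear fast reaction terms and multiplicative fast white noise. The slow noise may be arbitrarily degenerate. Theorem 2 expresses the rate function through a Hamiltonian.

**Method.** We never use the optimal control as a feedback for the true system. A superposition principle realizes each measure of finite cost as the constant marginal law of some controlled process. We concatenate independent pieces of such processes and steer the true system so that it follows them. This requires no regularity of the control and no ergodicity. The first step goes back to Echeverría [E], and we use Trevisan's form of it [T]. The steering adapts asymptotic coupling from the ergodic theory of SPDEs [H, HMS].

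## 2. Results

### Hypotheses

**(H1)** Each $A_i$ is self-adjoint and strictly negative, with compact resolvent. Each $Q_i$ is bounded on $H$. With $S_i(t)=e^{tA_i}$, there is $\theta\in[0,1/2)$ such that

$$\|S_i(t)\,\psi\,Q_i\|_{HS}\le Ct^{-\theta}|\psi|,\qquad 0<t\le1,\quad \psi\in L^\infty(\mathcal O).\tag{2}$$

Here $\psi$ acts by multiplication. We write $A_2e_k=-a_ke_k$ for an orthonormal eigenbasis, and $\lambda=\min_k a_k$.

**(H2)** The functions $f,\sigma_1,\sigma_2$ of $(\xi,r,s)\in\mathcal O\times\mathbb R^2$ are measurable and Lipschitz in $(r,s)$, uniformly in $\xi$. The $\sigma_i$ are bounded and $f(\cdot,0,0)\in H$.

**(H3)** The function $g$ is measurable in $\xi$ and continuous in $(r,s)$. For some $m\ge1$, $c>0$ and $\hat g\in H$,

$$|g|\le \hat g(\xi)+C(|r|+|s|^m),\qquad g\,\operatorname{sgn}s\le\lambda|s|-c|s|^m+\hat g(\xi)+C|r| .$$

If $m>1$, we also assume that $A_2=\nabla\cdot(a\nabla)-c_0$ is uniformly elliptic, with $c_0\ge0$ and Dirichlet or Neumann conditions, and that its heat kernel satisfies $\sup_\xi\int_0^\infty|Q_2^*p_t(\xi,\cdot)|^2dt<\infty$.

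Strict negativity can be arranged by moving a linear term into the reaction. For second-order elliptic operators, the noise conditions hold if $d=1$ and $Q_i=I$. They also hold in any dimension if $\sum_k\|Q_ih_k\|_{L^\infty}^2<\infty$ for some orthonormal basis $(h_k)$.

We use one of three conditions on the fast equation.

**(A)** *White noise.* $Q_2=I$ and $\inf\sigma_2>0$.

**(B)** *Additive noise on the unstable modes.* We have $\sigma_2\equiv1$, and $g$ is uniformly Lipschitz in $r$. For some $L_g$, the map $s\mapsto g(\xi,r,s)-L_gs$ is nonincreasing, and the range of $Q_2$ contains the finitely many $e_k$ with $a_k\le L_g$.

**(C)** *Contractivity.* We have $m=1$, and $g$ is uniformly Lipschitz in $(r,s)$, with constant $L_g$ in $s$. Moreover $L_g/\lambda+\ell<1$, where $\ell\ge0$ satisfies

$$\int_0^\infty\|S_2(t)(\Sigma_2(x,y)-\Sigma_2(x,y'))\|_{HS}^2\,dt\le\ell^2|y-y'|^2 .$$

The model of the main theorem of [GSS] satisfies all three conditions. The FitzHugh–Nagumo nonlinearity $g=s-s^3-r$ is allowed in (A) and (B).

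Put $V=L^{2m}(\mathcal O)$ and $\mathcal V(y)=\|y\|_V^{2m}$. With the value $+\infty$ off $V$, the function $\mathcal V$ is lower semicontinuous on $H$. A *solution* of (1) is a continuous adapted $H^2$-valued mild solution, on some filtered probability space, with $\int_0^T\mathcal V(Y)\,dt<\infty$ a.s. Here and below $H^2=H\times H$.

### Scaling

Fix sequences $\varepsilon_n\ge0$, $\delta_n>0$ and $0<\kappa_n\to0$ such that

$$\alpha_n:=\sqrt{\varepsilon_n/\kappa_n}\to\alpha<\infty,\qquad \beta_n:=\sqrt{\delta_n/\kappa_n}\to\beta<\infty .$$

The speed of the LDP is $1/\kappa_n$. The three regimes are obtained as follows.

| Regime | $\kappa$ | $(\alpha,\beta)$ |
|---|---|---|
| 1 | $\varepsilon$ | $(1,0)$ |
| 2 | $\varepsilon$ | $(1,\gamma)$ |
| 3 | $\delta$ | $(0,1)$ |

The initial data $(x_n,y_n)$ satisfy $x_n\to x_0$ in $H$ and $\sup_n\mathcal V(y_n)<\infty$. We often omit the index $n$.

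### The rate function

A *cylinder function* is $\varphi(y)=\psi(\langle y,e_1\rangle,\dots,\langle y,e_k\rangle)$ with $\psi\in C_b^2(\mathbb R^k)$. For $y\in V$, the frozen fast generator is

$$\mathcal G^x\varphi(y)=\langle y,A_2D\varphi\rangle+\langle G(x,y),D\varphi\rangle+\tfrac12\operatorname{tr}\big(\Sigma_2\Sigma_2^*(x,y)D^2\varphi\big).$$

Let $\mu$ be a probability measure on $H$ with $\int\mathcal V\,d\mu<\infty$, and let $v\in L^2(\mu;H)$. We call $(\mu,v)$ *stationary at $x$* if

$$\int\big[\mathcal G^x\varphi+\langle\Sigma_2(x,\cdot)v,D\varphi\rangle\big]\,d\mu=0\quad\text{for all cylinder functions }\varphi.\tag{3}$$

By cutoff and density, it suffices to check (3) on a fixed countable family.

Let $\mathcal M$ be the space of measures $\pi=\pi_t(dy)\,dt$ on $[0,T]\times H$ with finite first moment, where each $\pi_t$ is a probability measure. Give it the 1-Wasserstein distance, and put $\mathcal X=C([0,T];H)\times\mathcal M$. The occupation measure of the fast field is $\mathsf L_n=\delta_{Y_n(t)}(dy)\,dt$. We write $S*b(t)=\int_0^tS(t-s)b(s)\,ds$.

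Let $(\phi,\pi)\in\mathcal X$ with $\int\mathcal V\,d\pi<\infty$. A function $u=(u_1,u_2)\in L^2(\pi;H^2)$ is *admissible* if $(\pi_t,\beta u_2(t,\cdot))$ is stationary at $\phi(t)$ for a.e. $t$, and

$$\phi=S_1(\cdot)x_0+S_1*\bar b,\qquad \bar b(t)=\int\big[F(\phi(t),y)+\alpha\Sigma_1(\phi(t),y)u_1(t,y)\big]\pi_t(dy).\tag{4}$$

Define

$$I(\phi,\pi)=\inf\Big\{\tfrac12\int|u|^2\,d\pi:\ u\text{ admissible}\Big\}.$$

We set $I=\infty$ if $\int\mathcal V\,d\pi=\infty$ or if no admissible $u$ exists.

**Theorem 1.** *Assume (H1)–(H3). If $\beta>0$, assume (A) or (B). If $\beta=0$, assume (C). Then (1) has a solution, unique in law, and $(X_n,\mathsf L_n)$ satisfies the LDP in $\mathcal X$ with speed $1/\kappa_n$ and good rate function $I$.*

For independent noises and bounded $\sigma_i$, the case $\beta=0$ also removes the restriction on the slow noise in [HSS].

To state the second result, define the Donsker–Varadhan functional

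$$J^x(\mu)=\sup_\varphi\int\big[-\mathcal G^x\varphi-\tfrac12|\Sigma_2^*(x,\cdot)D\varphi|^2\big]\,d\mu ,$$

with $J^x(\mu)=\infty$ if $\int\mathcal V\,d\mu=\infty$. For $p\in H$ put

$$\Theta_{x,p}(y)=\langle p,F(x,y)\rangle+\tfrac{\alpha^2}2|\Sigma_1^*(x,y)p|^2 .$$

Let $Y^{x,y}$ solve the fast equation with $\delta=1$, $X\equiv x$ and initial value $y\in V$.

**Theorem 2.** *In the setting of Theorem 1, let $\beta>0$. For all $x,p\in H$ and $y\in V$,*

$$\mathcal H(x,p):=\lim_{R\to\infty}\frac1{\beta^2R}\log\mathbb E\exp\Big(\beta^2\!\int_0^R\Theta_{x,p}(Y^{x,y}(s))\,ds\Big)=\sup_\mu\Big\{\int\Theta_{x,p}\,d\mu-\frac{J^x(\mu)}{\beta^2}\Big\}.$$

*The slow component satisfies the LDP in $C([0,T];H)$ with speed $1/\kappa_n$ and good rate function*

$$\mathcal S(\phi)=\int_0^T\sup_{p\in H}\big\{\langle p,b(t)\rangle-\mathcal H(\phi(t),p)\big\}\,dt$$

*if $\phi=S_1(\cdot)x_0+S_1*b$ with $b\in L^2(0,T;H)$, and $\mathcal S(\phi)=\infty$ otherwise.*

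Here $b=\dot\phi-A_1\phi$ is determined by $\phi$.

## 3. Controlled solutions

Constants $C,c>0$ do not depend on $n$. A *controlled solution* is a solution $Z=(X,Y)$, in the sense above, of

$$
\begin{aligned}
dX&=[A_1X+F(Z)+\alpha_n\Sigma_1(Z)u_1]\,dt+\sqrt\varepsilon\,\Sigma_1(Z)\,dW_1,\\
dY&=\delta^{-1}[A_2Y+G(Z)+\beta_n\Sigma_2(Z)u_2]\,dt+\delta^{-1/2}\Sigma_2(Z)\,dW_2 ,
\end{aligned}\tag{5}
$$

where $u$ is progressively measurable and $\int_0^T|u|^2dt<\infty$ a.s. This is (1) with $dW$ replaced by $dW+\kappa^{-1/2}u\,dt$. The reaction and control terms lie in $L^2(0,T;H)$. Hence the mild equations are equivalent to the Itô equations for the coordinates in the eigenbases.

### A priori bounds

**Lemma 3.** *Fix $0<\rho<1/2-\theta$. Every controlled solution satisfies*

$$\mathbb E\Big[\sup_{t\le T}|X|^2+\int_0^T\big(\mathcal V(Y)+|(-A_2)^\rho Y|^2\big)dt\Big]\le C\Big(1+\mathbb E\int_0^T|u|^2dt\Big).\tag{6}$$

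*If the right side is bounded in $n$, then $(X_n,\mathsf L_n)$ is tight in $\mathcal X$.*

*Proof.* Put

$$\Gamma_1(t)=\int_0^tS_1(t-s)\Sigma_1(Z)\,dW_1,\qquad \Gamma_2(t)=\delta^{-1/2}\int_0^tS_2\big(\tfrac{t-s}\delta\big)\Sigma_2(Z)\,dW_2 .$$

By the semigroup property, (2) holds for all $t>0$ with an extra factor $e^{-ct}$. The $\sigma_i$ are bounded, so the factorization method [DZ] and the Itô isometry give

$$\mathbb E\sup_{t\le T}|\Gamma_1|^2\le C,\qquad \sup_t\mathbb E|(-A_2)^\rho\Gamma_2(t)|^2\le C .$$

If $m>1$ we are in case (A) or (B). The heat kernel condition and the Burkholder inequality then give $\sup_{t,\xi}\mathbb E|\Gamma_2(t,\xi)|^q\le C_q$ for every $q<\infty$. Thus $\mathbb E\mathcal V(\Gamma_2(t))\le C$ in all cases.

The process $U=Y-\Gamma_2$ solves $\delta\dot U=A_2U+G(X,U+\Gamma_2)+\beta_n\Sigma_2u_2$ pathwise. Put $\Xi=1+|X|^2+|u|^2+\mathcal V(\Gamma_2)$.

If $m=1$, test with $U$ and write $\langle G,U\rangle=\langle G,Y\rangle-\langle G,\Gamma_2\rangle$. Then (H3) and Young's inequality give $\delta\frac d{dt}|U|^2\le-c|U|^2+C\Xi$.

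If $m>1$, then (H3) implies

$$g(\xi,r,s+s')\operatorname{sgn}s\le-c|s|^m+C(1+|\hat g(\xi)|+|r|+|s'|^m).$$

Indeed, use the sign condition when $|s|>2|s'|$ and the growth condition otherwise. Test with $\chi_M(U)$, where $\chi_M(s)=\operatorname{sgn}(s)(|s|\wedge M)^m$. This function is Lipschitz and nondecreasing, so $\langle A_2U,\chi_M(U)\rangle\le0$. Writing $j_M(s)=\int_0^s\chi_M\in[0,|s|^{m+1}]$, we obtain

$$\delta\frac d{dt}\int_{\mathcal O}j_M(U)\,d\xi\le-c|\chi_M(U)|^2+C\Xi .$$

Integrate and let $M\to\infty$. In both cases,

$$\int_0^t\mathcal V(Y)\,ds\le C\delta(1+\mathcal V(y_n))+C\int_0^t\Xi\,ds .\tag{7}$$

The slow equation gives

$$|X(t)|^2\le C\Big(1+\varepsilon|\Gamma_1(t)|^2+\int_0^t(|X|^2+|Y|^2+|u|^2)\,ds\Big).$$

Since $|y|^2\le C(1+\mathcal V(y))$, Gronwall's lemma and (7) bound the first two terms of (6). For the third, apply Young's convolution inequality to the mild equation for $Y$, using

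$$\|(-A_2)^\rho S_2(t)\|\le Ct^{-\rho}e^{-ct},\qquad |G(x,y)|^2\le C(1+|x|^2+\mathcal V(y)).$$

Tightness follows from three facts. The map $b\mapsto S_1*b$ is compact from $L^2(0,T;H)$ to $C([0,T];H)$. The term $\sqrt\varepsilon\,\Gamma_1$ tends to zero uniformly in probability. The sublevel sets of $\pi\mapsto\int|(-A_2)^\rho y|^2d\pi$ are compact in $\mathcal M$. ∎

### Splitting the fast drift

We split the fast drift into a contractive part and a part in the range of the noise:

$$A_2y+G(x,y)=A'y+G_0(x,y)+Q_2N(x,y).$$

- In case (A), let $A'=A_2-K$, $G_0=0$ and $N=G+Ky$. By (2), the constant $\ell$ of (C) computed with $A'$ satisfies $\ell^2\le C\int_0^\infty t^{-2\theta}e^{-2Kt}dt$. Fix $K>0$ so that $\ell<1$.
- In case (B), let $By=\sum_{a_k\le L_g}(L_g+1-a_k)\langle y,e_k\rangle e_k$, $A'=A_2-B$ and $G_0=G$. Let $N$ be a bounded linear operator in $y$ with $Q_2N=B$. Then $A'\le-(L_g+c)$.
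- In case (C), let $A'=A_2$, $G_0=G$ and $N=0$.

In each case $N:H\times V\to H$ is continuous and $|N(x,y)|^2\le C(1+|x|^2+\mathcal V(y))$.

Let $\mathbb L$ be the space of square-integrable, progressively measurable $H$-valued processes. For $\omega\ge0$ we use the norm $\|v\|_\omega^2=\mathbb E\int_0^Te^{-2\omega t}|v|^2dt$. For $x,w\in\mathbb L$, consider

$$dY=\delta^{-1}[A'Y+G_0(x,Y)+w]\,dt+\delta^{-1/2}\Sigma_2(x,Y)\,dW_2 .\tag{8}$$

Solutions of (8) are required to have $G_0(x,Y)\in L^2(0,T;H)$ a.s.

**Lemma 4.**

(i) *Equation (8) with $Y(0)=y_n$ has a unique solution $Y=Y[x,w]\in\mathbb L$, and its paths are continuous. In cases (B) and (C), $\int_0^T\mathcal V(Y)\,dt<\infty$ a.s.*

(ii) *Let $0=t_0<t_1<\cdots$ be deterministic times at least $\delta$ apart. Suppose that $\tilde Y\in\mathbb L$ solves (8) with inputs $(\tilde x,w)$ between these times. Put $d_0=\tilde Y(0)-y_n$ and $d_j=\tilde Y(t_j)-\tilde Y(t_j-)$. Then, with $C$ independent of $\omega$,*

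$$\|Y[x,w]-\tilde Y\|_\omega^2\le C\|x-\tilde x\|_\omega^2+C\delta\sum_j\mathbb E|d_j|^2 .\tag{9}$$

(iii) *If $w\in\mathbb L$ and $\int_0^T|u_1|^2dt\le M$ a.s., then the slow equation in (5), coupled with $Y=Y[X,w]$, has a unique solution.*

*Proof.* Let $D=Y-\tilde Y$ and $S'(t)=e^{tA'}$. The weights $e^{-c(t-t_j)/\delta}$, $t_j\le t$, have a bounded sum. So Jensen's inequality gives, for any norm and any $q\ge1$,

$$\int_0^T\Big(\sum_{t_j\le t}e^{-c(t-t_j)/\delta}\|d_j\|\Big)^qdt\le C\delta\sum_j\|d_j\|^q .\tag{10}$$

*Cases (A) and (C).* The input $w$ cancels, and

$$
\begin{aligned}
D(t)={}&-\sum_{t_j\le t}S'\big(\tfrac{t-t_j}\delta\big)d_j+\frac1\delta\int_0^tS'\big(\tfrac{t-s}\delta\big)[G_0(x,Y)-G_0(\tilde x,\tilde Y)]\,ds\\
&+\frac1{\sqrt\delta}\int_0^tS'\big(\tfrac{t-s}\delta\big)[\Sigma_2(x,Y)-\Sigma_2(\tilde x,\tilde Y)]\,dW_2 .
\end{aligned}\tag{11}
$$

By Young's inequality, the Itô isometry and Fubini's theorem, the two integrals have total norm at most $q_0\|D\|_\omega+C\|x-\tilde x\|_\omega$. Here $q_0=\ell$ in case (A) and $q_0=L_g/\lambda+\ell$ in case (C), so $q_0<1$. Together with (10) this proves (9). The same estimate gives (i) by the contraction mapping theorem, and factorization gives continuous paths.

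*Case (B).* Subtract the Gaussian convolution $\Gamma_2$. Pathwise, (8) becomes a deterministic parabolic equation with a monotone, hemicontinuous and coercive operator on $D((-A_2)^{1/2})\cap L^{m+1}$. It has a unique solution [Lio, Ch. 2, §1], which is adapted because its Galerkin approximations are. The test functions of Lemma 3 show that $\int_0^T\mathcal V(Y)\,dt$ has finite expectation. Between jumps,

$$\tfrac\delta2\tfrac d{dt}|D|^2\le-c|D|^2+C|x-\tilde x||D| .$$

Hence

$$|D(t)|\le\sum_{t_j\le t}e^{-c(t-t_j)/\delta}|d_j|+\frac C\delta\int_0^te^{-c(t-s)/\delta}|x-\tilde x|\,ds,$$

and (9) follows from (10) and Young's inequality.

*Part (iii).* For $z,z'\in\mathbb L\times\mathbb L$ we claim

$$\big\|S_1*\big[F(z)-F(z')+\alpha_n(\Sigma_1(z)-\Sigma_1(z'))u_1\big]\big\|_\omega\le c_\omega\|z-z'\|_\omega,\tag{12}$$

where $c_\omega\to0$ as $\omega\to\infty$, uniformly in $n$. This is immediate for $F$. For the control term, use (2) and the convolution inequality $L^2*L^1\subset L^2$. They bound its weighted $L^2(0,T)$ norm, pathwise, by

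$$C\|t^{-\theta}e^{-\omega t}\|_{L^2}\,\sqrt M\,\|e^{-\omega t}(z-z')\|_{L^2}.$$

The slow stochastic convolution satisfies a bound of the form (12) by the Itô isometry. By (9) without jumps, $x\mapsto Y[x,w]$ is Lipschitz uniformly in $\omega$. So the slow equation is the fixed point equation of a contraction when $\omega$ is large. ∎

These estimates remain valid up to a stopping time, so uniqueness also holds locally.

### Change of measure

Write $\mathcal E(h)=\exp\big(\int_0^T\langle h,dW\rangle-\frac12\int_0^T|h|^2dt\big)$. Part (c) below is the classical construction of Föllmer's drift.

**Lemma 5.**

(a) *System (1) has a solution $Z$, unique in law.*

(b) *For every controlled solution $Z^u$ and every Borel set $\mathcal B$ of paths,*

$$\mathbb P(Z\in\mathcal B)\ge\mathbb E\big[1_{\mathcal B}(Z^u)\,\mathcal E(-\kappa^{-1/2}u)\big].$$

(c) *If $\mathbb Q$ has a bounded density with respect to $\mathbb P$, then under $\mathbb Q$ the process $Z$ is a controlled solution with $\frac12\mathbb E_{\mathbb Q}\int_0^T|u|^2dt\le\kappa\operatorname{Ent}(\mathbb Q|\mathbb P)$.*

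*Proof.* Call the system of Lemma 4(iii) with $u_1=w=0$ the *base system*. Its solution $Z^0$ is a measurable function of its driving noise $W^0$. It satisfies $\int_0^T\mathcal V(Y^0)\,dt<\infty$ a.s. In case (A) this holds because $Y^0-S'(\cdot/\delta)y_n$ is a stochastic convolution as in Lemma 3.

Put $k(z)=(0,\delta^{-1/2}\sigma_2(z)^{-1}N(z))$, with $k=0$ in case (C), and let

$$\varrho=\exp\Big(\int_0^T\langle k(Z^0),dW^0\rangle-\tfrac12\int_0^T|k(Z^0)|^2dt\Big).$$

A controlled solution solves the base system driven by $W+\int h\,dt$, where $h=\kappa^{-1/2}u+k(Z^u)$. Set $h$ to zero after $\int|h|^2dt$ reaches $j$, and apply Girsanov's theorem. By local uniqueness, on $\Omega_j=\{\int_0^T|h|^2dt<j\}$ the process $Z^u$ equals the base solution driven by the new Wiener process. On this event a direct computation gives $\varrho\,\mathcal E(-h)=\mathcal E(-\kappa^{-1/2}u)$. Letting $j\to\infty$,

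$$\mathbb E\big[1_{\mathcal B}(Z^u)\,\mathcal E(-\kappa^{-1/2}u)\big]\le\mathbb E\big[1_{\mathcal B}(Z^0)\varrho\big].$$

If $u=0$, then $\Omega_j$ is the event $\{\int_0^T|k(Z^0)|^2dt<j\}$ for that base solution, so equality holds in the limit. This proves uniqueness in law and (b).

For existence, stop $\varrho$ at the time $\tau_j$ when $\int|k(Z^0)|^2dt$ reaches $j$. Under the resulting measure, $Z^0$ solves (1) up to $\tau_j$. The proof of Lemma 3, run up to $\tau_j$, shows that this measure gives $\{\tau_j\le T\}$ probability at most $C/(\delta j)$. Hence $\mathbb E\varrho=1$, and Girsanov's theorem gives a solution.

For (c), the entropy inequality gives, for bounded predictable $h$,

$$\mathbb E_{\mathbb Q}\int_0^T\langle h,dW\rangle\le\operatorname{Ent}(\mathbb Q|\mathbb P)+\tfrac12\mathbb E_{\mathbb Q}\int_0^T|h|^2dt .$$

By the Riesz theorem, the left side equals $\mathbb E_{\mathbb Q}\int\langle h,v\rangle dt$ for a predictable $v$ with $\frac12\mathbb E_{\mathbb Q}\int|v|^2dt\le\operatorname{Ent}(\mathbb Q|\mathbb P)$. The coordinates of $W-\int v\,dt$ are therefore $\mathbb Q$-martingales. By Lévy's theorem they form a cylindrical Wiener process. Take $u=\sqrt\kappa\,v$. ∎

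## 4. The upper bound

A *test pair* $\zeta=(p,\varphi)$ consists of a $C^1$ path $p$ in the span of finitely many eigenvectors of $A_1$, and a finite sum $\varphi(t,y)=\sum_j\chi_j(t)\varphi_j(y)$ with $\chi_j\in C^1[0,T]$ and cylinder functions $\varphi_j$. When $\int\mathcal V\,d\pi<\infty$, put

$$
\begin{aligned}
\ell_\zeta(\phi,\pi)={}&\langle\phi(T),p(T)\rangle-\langle x_0,p(0)\rangle-\int_0^T\langle\phi,\dot p+A_1p\rangle\,dt-\int\big[\langle F,p\rangle+\mathcal G^{\phi(t)}\varphi\big]d\pi,\\
\Psi_\zeta={}&(\alpha\Sigma_1^*p,\ \beta\Sigma_2^*D\varphi),\qquad I_\zeta(\phi,\pi)=\ell_\zeta(\phi,\pi)-\tfrac12\int|\Psi_\zeta|^2d\pi .
\end{aligned}
$$

The coefficients are evaluated at $(\phi(t),y)$. Let $\mathcal X_r$ be the closed subset of $\mathcal X$ on which $\int\mathcal V\,d\pi\le r$.

**Lemma 6.** *On each $\mathcal X_r$, the functions $I_\zeta$ are continuous and $I=\sup_\zeta I_\zeta$. One countable family of test pairs suffices for all $r$. If $I$ is finite, the infimum defining it is attained.*

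*Proof.* A function $u$ is admissible exactly when $\ell_\zeta=\int\langle\Psi_\zeta,u\rangle\,d\pi$ for all $\zeta$. This gives $I_\zeta\le I$. Conversely, suppose $\sup_\zeta I_\zeta=a<\infty$. Scaling $\zeta$ gives $|\ell_\zeta|\le\sqrt{2a}\,\|\Psi_\zeta\|_{L^2(\pi)}$. The Riesz theorem then provides an admissible $u$ with $\frac12\int|u|^2d\pi\le a$.

The integrands against $\pi$ are bounded by $C(1+|x|+\mathcal V(y)^{1/2})$. They are continuous in $(t,x,y)$ on $[0,T]\times H\times\{\mathcal V\le M\}$ for the topology of $H$. For the term containing $G$, this holds because $G(x_k,y_k)$ converges in measure and is bounded in $H$, so it converges weakly.

Now let $(\phi_k,\pi^k)\to(\phi,\pi)$ in $\mathcal X_r$, and take a Skorokhod representation of the measures $\pi^k/T$. By Chebyshev's inequality for $\mathcal V$, the integrands converge in probability. They are bounded in $L^2$, so their integrals converge.

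Finally, on a separable metric space a supremum of continuous functions equals the supremum of a countable subfamily. Apply this to $\mathcal X_r$ for $r\in\mathbb N$. ∎

Let $\mathcal C\subset\mathcal X$ be closed. Suppose that $-\kappa_n\log\mathbb P((X_n,\mathsf L_n)\in\mathcal C)\to a<\infty$ along a subsequence. We must show that $\inf_{\mathcal C}I\le a$.

Condition on the event $\{(X_n,\mathsf L_n)\in\mathcal C\}$. By Lemma 5(c) we obtain controlled solutions with $(X_n,\mathsf L_n)\in\mathcal C$ a.s. Their costs $c_n=\frac12\int_0^T|u|^2dt$ satisfy $\limsup\mathbb Ec_n\le a$.

Apply Itô's formula to $\langle X(t),p(t)\rangle+\delta\varphi(t,Y(t))$. The martingale terms have variance $O(\varepsilon+\delta)$. The boundary and time-derivative terms of $\delta\varphi$ are $O(\delta)$. Since $(x_n,\alpha_n,\beta_n)\to(x_0,\alpha,\beta)$,

$$\ell_\zeta(X_n,\mathsf L_n)=\int_0^T\langle\Psi_\zeta(t,X_n,Y_n),u\rangle\,dt+o(1)\quad\text{in probability}.$$

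Hence $I_\zeta(X_n,\mathsf L_n)\le c_n+o(1)$ in probability.

By Lemma 3, the quadruple $(X_n,\mathsf L_n,c_n,\int\mathcal V\,d\mathsf L_n)$ is tight. Pass to a subsequence and a Skorokhod representation, with limit $(\phi,\pi,c_\infty,v_\infty)$. Almost every sample sequence $(X_n,\mathsf L_n)$ stays in some $\mathcal X_r$. So Lemma 6 gives $I(\phi,\pi)\le c_\infty$ a.s. Since $(\phi,\pi)\in\mathcal C$, Fatou's lemma yields $\inf_{\mathcal C}I\le\mathbb Ec_\infty\le a$. ∎

## 5. The lower bound

### Realizing stationary pairs

We use the stationary case of Trevisan's superposition principle [T, Theorem 2.5]:

> Let $\nu$ be a probability measure on $\mathbb R^k$. Let $a$ (symmetric and nonnegative) and $b$ be Borel and $\nu$-integrable. Suppose that $\int(\frac12a:\nabla^2\psi+b\cdot\nabla\psi)\,d\nu=0$ for all $\psi\in C_c^2$. Then on any interval $[0,R]$ the martingale problem for $(a,b)$ has a solution with continuous paths whose one-time marginals all equal $\nu$.

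**Lemma 7.** *Let $\phi\in C([0,T];H)$. Let $\nu(d\tau,dy)$ be a probability measure on $[0,T]\times H$ with $\int\mathcal V\,d\nu<\infty$ and conditional laws $\nu_\tau$. Let $v\in L^2(\nu;H)$, and suppose that $(\nu_\tau,v(\tau,\cdot))$ is stationary at $\phi(\tau)$ for almost every $\tau$. Then for each $R>0$ some filtered space carries a cylindrical Wiener process $\hat W$, an $\mathcal F_0$-measurable $\tau$, and a continuous mild solution of*

$$d\hat Y=\big[A_2\hat Y+G(\phi(\tau),\hat Y)+\Sigma_2(\phi(\tau),\hat Y)v(\tau,\hat Y)\big]ds+\Sigma_2(\phi(\tau),\hat Y)\,d\hat W\tag{13}$$

*such that $(\tau,\hat Y(s))$ has law $\nu$ for every $s\in[0,R]$.*

*Proof.* Embed $[0,T]\times H$ in $\mathbb R^{\mathbb N_0}$ by $w_0=\tau$ and $w_k=\langle y,e_k\rangle$. Put $b_0=0$ and $s_0=0$. For $k\ge1$ put

$$b_k=-a_kw_k+\langle G+\Sigma_2v,e_k\rangle\in L^2(\nu),\qquad s_k=\Sigma_2^*e_k\in L^\infty(\nu;H).$$

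Let $\mathcal K=\sum b_k\partial_k+\frac12\sum\langle s_k,s_l\rangle\partial_k\partial_l$. By (3), $\int\mathcal K\psi\,d\nu=0$ for every $C^2_c$ function $\psi$ of finitely many coordinates.

Replace the coefficients by their conditional expectations under $\nu$ given $(w_0,\dots,w_j)$. The superposition principle gives a law $\mathbf P^j$ for these coordinates, and we set the others to zero. Under $\mathbf P^j$ with $j\ge k$, the $k$th coordinate has a fixed initial law. Its drift is bounded in $L^2(ds\otimes\mathbf P^j)$ and its diffusion coefficient is bounded, uniformly in $j$. So $(\mathbf P^j)$ is tight in $C([0,R])^{\mathbb N_0}$. Any limit point $\mathbf P$ has one-time marginals $\nu$.

We check that $\mathbf P$ solves the martingale problem for $\mathcal K$. Given $\psi$ and $\eta>0$, choose a bounded continuous function $h$ of finitely many coordinates with $\|\mathcal K\psi-h\|_{L^1(\nu)}<\eta$. For large $j$, the conditional expectation of $\mathcal K\psi$ given $(w_0,\dots,w_j)$ is also within $\eta$ of $h$.

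Test the martingale identity against a continuous function of the past that is bounded by one and depends on finitely many coordinates. Because the marginals are prescribed, replacing the generator term by $h$ changes the identity by at most $R\eta$, both under $\mathbf P^j$ and under $\mathbf P$. The expression with $h$ passes to the limit. Now let $\eta\to0$.

Thus $w_0$ is constant, and the processes $M_k=w_k-w_k(0)-\int b_k\,ds$ are continuous martingales with covariations $\int\langle s_k,s_l\rangle\,ds$. A continuous square-integrable $H$-valued martingale with quadratic variation $\int\Phi\Phi^*ds$ can be written as $\int\Phi\,d\hat W$ on an extension of the space [DZ, Theorem 8.2]. Applied to $\sum_k2^{-k}M_ke_k$, this gives $M_k=\int\langle s_k,d\hat W\rangle$.

Variation of constants in each coordinate now gives the mild form of (13). Its right side has continuous paths in $H$, by factorization and the square integrability of $G+\Sigma_2v$. ∎

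### Following a prescribed pair

**Proposition 8.** *If $I(\phi,\pi)<\infty$, there are controlled solutions with $(X_n,\mathsf L_n)\to(\phi,\pi)$ in probability and $\frac12\int_0^T|u^n|^2dt\to I(\phi,\pi)$ in $L^1$.*

*Proof.* Let $u$ be an admissible function attaining $I(\phi,\pi)$. If $\beta=0$, then $u_2=0$ by minimality.

**Step 1: the reference process.** Divide $[0,T]$ into intervals $T_j=[t_j,t_{j+1})$ of equal length $\Delta$, where $\Delta\to0$ and $\Delta/\delta\to\infty$. For each $j$ apply Lemma 7 with

$$\nu=\Delta^{-1}\pi|_{T_j\times H},\qquad v=\beta u_2,\qquad R=\Delta/\delta .$$

Take the resulting triples $(\tau_j,\hat Y_j,\hat W_j)$ to be independent, and add an independent $W_1$. For $t\in T_j$ and $s=(t-t_j)/\delta$, define

$$\tau(t)=\tau_j,\qquad \tilde X(t)=\phi(\tau_j),\qquad \tilde Y(t)=\hat Y_j(s),\qquad W_2(t)=W_2(t_j)+\sqrt\delta\,\hat W_j(s).$$

At time $t$ the filtration contains the past of $W_1$, the earlier blocks, and block $j$ up to time $s$. Then $W$ is a Wiener process for this filtration, and $\tilde X\to\phi$ uniformly.

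Put $\tilde Z=(\tilde X,\tilde Y)$. For a function $b$ on $[0,T]\times H$, write

$$\tilde b(t)=b(\tau(t),\tilde Y(t)),\qquad \bar b(t)=\int b(t,y)\,\pi_t(dy).$$

By construction,

$$\text{the image of }dt\otimes\mathbb P\text{ under }(\tau,\tilde Y)\text{ is exactly }\pi,\text{ for every }n.\tag{14}$$

For $q\in\{1,2\}$ and Hilbert-valued $b\in L^q(\pi)$, we also have the law of large numbers

$$\mathbb E\sup_{t\le T}\Big|\int_0^t(\tilde b-\bar b)\,ds\Big|^q\to0 .\tag{15}$$

For bounded $b$, the integrals over the blocks are independent, centered and of size $O(\Delta)$, so (15) follows from Doob's inequality. The general case follows by truncation and (14).

The jumps $d_j$ of $\tilde Y$, including $d_0=\tilde Y(0)-y_n$, satisfy

$$\delta\sum_j\mathbb E\big[|d_j|^2+\mathcal V(d_j)\big]\le C\frac\delta\Delta\Big(1+\int\mathcal V\,d\pi\Big)\to0 .\tag{16}$$

**Step 2: the steered system.** Let $u_1^n$ equal $\tilde u_1$ until $\int_0^t|\tilde u_1|^2ds$ reaches $M=1+\int|u_1|^2d\pi$, and let it be zero afterwards. By (15) applied to $|u_1|^2$,

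$$\|u_1^n-\tilde u_1\|_0^2=\mathbb E\Big(\int_0^T|\tilde u_1|^2dt-M\Big)^+\to0 .$$

Put $w=Q_2N(\tilde Z)+\beta\Sigma_2(\tilde Z)\tilde u_2$, which lies in $\mathbb L$ by (14). Let $Z=(X,Y)$ be the solution from Lemma 4(iii) with inputs $u_1^n$ and $w$, and put $D=Y-\tilde Y$.

Between its jumps, $\tilde Y$ solves (8) with inputs $(\tilde X,w)$. So (9) and (16) give

$$\|D\|_\omega\le C\|X-\tilde X\|_\omega+o(1).\tag{17}$$

Let $b(t,y)$ be the integrand in (4). Subtracting (4) from the slow equation gives

$$X-\tilde X=S_1*\big[F(Z)-F(\tilde Z)+\alpha_n(\Sigma_1(Z)-\Sigma_1(\tilde Z))u_1^n\big]+r_n,$$

where

$$r_n=(\phi-\tilde X)+S_1(\cdot)(x_n-x_0)+\sqrt\varepsilon\,\Gamma_1+S_1*\big[\Sigma_1(\tilde Z)(\alpha_nu_1^n-\alpha\tilde u_1)\big]+S_1*(\tilde b-\bar b).$$

The first four terms of $r_n$ tend to zero in $\|\cdot\|_0$. So does the last. On the first $k$ eigenmodes of $A_1$, this follows from (15) after integrating by parts. On the remaining modes, convolution with $S_1$ has norm tending to zero as $k\to\infty$, while $\|\tilde b-\bar b\|_0$ stays bounded.

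By (12) and (17),

$$\|X-\tilde X\|_\omega\le Cc_\omega\|X-\tilde X\|_\omega+o(1).$$

Fix $\omega$ with $Cc_\omega<1$. We conclude that

$$\|X-\tilde X\|_0+\|D\|_0\to0 .\tag{18}$$

In case (A) we also have

$$\mathbb E\int_0^T\mathcal V(D)\,dt\to0 .\tag{19}$$

For $m=1$ this is (18). For $m>1$, formula (11) with $G_0=0$ writes $D$ as a jump term plus a stochastic convolution. Since $\|S'(t)\|_{V\to V}\le e^{-Kt}$, the jump term tends to zero in $L^{2m}(\Omega\times[0,T]\times\mathcal O)$ by (10) and (16). The convolution then tends to zero in $L^2$ by (18). It is bounded in every $L^q$, as in Lemma 3, because $\sigma_2$ is bounded. Interpolation gives (19).

**Step 3: the cost of steering.** If $\beta=0$, then $w=0$, and $Z$ is a controlled solution with $u_2^n=0$. If $\beta>0$, put

$$u_2^n=\beta_n^{-1}\sigma_2(Z)^{-1}\big[\beta\,\sigma_2(\tilde Z)\tilde u_2+N(\tilde Z)-N(Z)\big].$$

In cases (A) and (B), $\sigma_2$ commutes with $Q_2$. Hence $Q_2N(Z)+\beta_n\Sigma_2(Z)u_2^n=w$, and $Z$ is a controlled solution with control $u^n=(u_1^n,u_2^n)$.

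We claim that $\|u_2^n-\tilde u_2\|_0\to0$. In case (B), $u_2^n=\beta_n^{-1}(\beta\tilde u_2-ND)$, so the claim follows from (18).

In case (A), $u_2^n-\tilde u_2$ is a continuous function of $(\beta_n,Z,\tilde Z,\tilde u_2)$, where $Z$ and $\tilde Z$ take values in $H\times V$. This function vanishes when $\beta_n=\beta$ and $Z=\tilde Z$. By (14), the law of $(\tilde Z,\tilde u_2)$ under $dt\otimes\mathbb P$ does not depend on $n$, so it is tight. By (18) and (19), $Z-\tilde Z\to0$ in measure in $H\times V$. Therefore $u_2^n-\tilde u_2\to0$ in measure. Moreover,

$$|u_2^n-\tilde u_2|^2\le C\big(1+|\tilde u_2|^2+\mathcal V(\tilde Y)\big)+C\big(|X-\tilde X|^2+\mathcal V(D)\big).$$

The first term has a fixed integrable law and the second tends to zero in $L^1$. This gives uniform integrability and proves the claim.

Thus $\|u^n-\tilde u\|_0\to0$. Applying (15) to $|u|^2$ gives $\frac12\int_0^T|u^n|^2dt\to I(\phi,\pi)$ in $L^1$.

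**Step 4: convergence.** By Lemma 3, $(X_n,\mathsf L_n)$ is tight in $\mathcal X$. By (18), $X_n\to\phi$ in $L^2(0,T;H)$ in probability. For bounded Lipschitz $b$, (18) and (15) give $\int b\,d\mathsf L_n\to\int b\,d\pi$ in probability. So every limit law is the point mass at $(\phi,\pi)$. ∎

### End of the proof of Theorem 1

Let $\mathcal U$ be an open set containing a point $(\phi,\pi)$ with $I(\phi,\pi)<\infty$, and let $\eta>0$. For the controlled solutions of Proposition 8, the event

$$\Big\{(X_n,\mathsf L_n)\in\mathcal U,\quad \tfrac12\int_0^T|u^n|^2dt+\sqrt\kappa\int_0^T\langle u^n,dW\rangle\le I(\phi,\pi)+\eta\Big\}$$

has probability tending to one. By Lemma 5(b), the solutions of (1) satisfy

$$\liminf_n\kappa_n\log\mathbb P\big((X_n,\mathsf L_n)\in\mathcal U\big)\ge-I(\phi,\pi)-\eta .$$

This is the lower bound.

To show that $I$ is good, apply (6) to the same controlled solutions. Lower semicontinuity gives

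$$\sup_{t\le T}|\phi(t)|^2+\int\big(\mathcal V(y)+|(-A_2)^\rho y|^2\big)d\pi\le C\big(1+I(\phi,\pi)\big).\tag{20}$$

On a sublevel set of $I$, the measures $\pi$ therefore lie in a compact set, and the functions $\bar b$ in (4) are bounded in $L^2(0,T;H)$. So the sublevel set is relatively compact and lies in some $\mathcal X_r$. It is closed by Lemma 6. ∎

## 6. Proof of Theorem 2

Define

$$\Lambda(x,b,\mu)=\sup_{p\in H}\Big\{\langle p,b\rangle-\int\Theta_{x,p}\,d\mu\Big\}+\beta^{-2}J^x(\mu).$$

This function is Borel, since both suprema can be taken over countable sets.

**Step 1: a local formula for $I$.** If $\phi$ is not of the form $S_1(\cdot)x_0+S_1*b$ with $b\in L^2(0,T;H)$, then $I(\phi,\cdot)=\infty$ by (4). If it is of this form and $\int\mathcal V\,d\pi<\infty$, then

$$I(\phi,\pi)=\int_0^T\Lambda(\phi(t),b(t),\pi_t)\,dt .\tag{21}$$

Indeed, each $I_\zeta$ is at most the right side, as one sees by using $\beta^2\varphi(t,\cdot)$ in the definition of $J^x$. Conversely, if $u$ is admissible, completing the square gives $\Lambda(\phi(t),b(t),\pi_t)\le\frac12\int|u(t,\cdot)|^2d\pi_t$ for a.e. $t$.

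**Step 2: the frozen equation.** Fix $x$. The coefficients $g(\xi,x(\xi),s)$ and $\sigma_2(\xi,x(\xi),s)$ satisfy our hypotheses, with constants uniform for $x$ in bounded sets. Apply Theorem 1 to them with $f=\sigma_1=0$, zero slow initial value, $T=1$, $\varepsilon=0$ and $\kappa=\delta=1/R$.

Use (21), the contraction principle and the convexity of $J^x$. They show that $R^{-1}\int_0^R\delta_{Y^{x,y}(s)}\,ds$ satisfies the LDP in the 1-Wasserstein topology, with speed $R$ and good rate function $J^x$. By (20),

$$\int\mathcal V\,d\mu\le C(1+J^x(\mu)),\quad\text{uniformly for }x\text{ in bounded sets.}\tag{22}$$

The map $\mu\mapsto\int\Theta_{x,p}\,d\mu$ is continuous, because $\Theta_{x,p}$ is continuous with linear growth. To apply Varadhan's lemma [DeZ, Theorem 4.3.1] we need an exponential moment bound.

Fix $a>0$. Put $\Phi=(a\int_0^1|Y|\,dt)\wedge M$ and $d\mathbb Q\propto e^{\Phi/\kappa}d\mathbb P$, and let $\mathsf e=\kappa\operatorname{Ent}(\mathbb Q|\mathbb P)$. By Lemmas 5(c) and 3,

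$$\kappa\log\mathbb Ee^{\Phi/\kappa}=\mathbb E_{\mathbb Q}\Phi-\mathsf e\le Ca\sqrt{1+\mathsf e}-\mathsf e\le C_a .$$

Letting $M\to\infty$ gives the required bound. Varadhan's lemma now yields the formula for $\mathcal H$.

**Step 3: duality.** Let $\mathcal L(x,b)=\inf_\mu\Lambda(x,b,\mu)$. For fixed $x$, the function $\Lambda$ is jointly convex and lower semicontinuous in $(b,\mu)$. It dominates $\beta^{-2}J^x$, whose sublevel sets are compact. Hence $\mathcal L(x,\cdot)$ is convex and lower semicontinuous.

The map $p\mapsto\int\Theta_{x,p}\,d\mu$ is convex and continuous, so it equals its biconjugate. Therefore

$$\sup_b\{\langle p,b\rangle-\mathcal L(x,b)\}=\sup_\mu\Big\{\int\Theta_{x,p}\,d\mu-\beta^{-2}J^x(\mu)\Big\}=\mathcal H(x,p).$$

By the Fenchel–Moreau theorem, $\mathcal L(x,\cdot)$ is the Legendre transform of $\mathcal H(x,\cdot)$.

By the contraction principle, $X_n$ satisfies the LDP with good rate function $\inf_\pi I(\phi,\pi)$. This is at least $\mathcal S(\phi)$ by (21). Conversely, suppose $\mathcal S(\phi)<\infty$ and let $\eta>0$. A Borel function on a product of Polish spaces admits universally measurable $\eta$-minimizers in one variable [BS, Proposition 7.50]. So we can choose $\pi_t$ measurably with

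$$\Lambda(\phi(t),b(t),\pi_t)\le\mathcal L(\phi(t),b(t))+\eta\quad\text{for a.e. }t.$$

By (22), $\int\mathcal V\,d\pi<\infty$. Then (21) gives $I(\phi,\pi)\le\mathcal S(\phi)+\eta T$. ∎

## 7. Remarks

**Contractivity alone does not suffice when $\beta>0$.** Take $\mathcal O=(0,1)$ and $A_2=\partial_\xi^2-1$ with Neumann conditions. Let $Q_2$ be the projection onto constants, $f=g=\sigma_1=0$ and $\sigma_2=\sin s$, with zero initial data. Then (H1)–(H3) and (C) hold, and $Y\equiv0$.

Let $\mu$ be a law on constant functions with density $\chi^2$, where $\chi\in C_c^\infty(1,2)$. Define $v$ by

$$(-s+v\sin s)\chi^2=\tfrac12(\chi^2\sin^2s)' .$$

Then $v\in L^2(\mu)$ and $(\mu,v)$ is stationary. So $I(0,dt\otimes\mu)<\infty$ when $\beta>0$, and the lower bound fails. Some condition on the range of the fast noise, such as (A) or (B), is therefore needed in Regimes 2 and 3.

**The action is not quadratic in general.** If $\alpha=0$ and $f$ is bounded, then $|\mathcal H(x,p)|\le C|p|$. Such a Hamiltonian cannot be quadratic in $p$ unless it is affine.

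**A linear example.** For $f=s$, $g=r$ and additive white noises, a Gaussian computation gives

$$\mathcal H(x,p)=\langle p,(-A_2)^{-1}x\rangle+\tfrac{\alpha^2}2|p|^2+\tfrac{\beta^2}2|A_2^{-1}p|^2 .$$

This system is Gaussian, so the same limiting variances govern its moderate deviations. The quadratic part agrees with the covariance found in [GSS]. The linearized reaction, however, is the derivative $(-A_2)^{-1}$ of the averaged reaction. The arXiv version of [GSS] has the average of $D_xF$ in its place, which vanishes here. That formula therefore needs an additional term when $g$ depends on the slow variable. The analogous term for fast Markov chains appears in [QY].

**What is not covered.** We do not treat correlated noises or unbounded $\sigma_i$. For $\beta>0$ we do not treat fast noise that is both colored and multiplicative. For $\beta=0$ we retain contractivity.
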